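\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\PD}{\operatorname{PD}}

\begin{document}
\title{Symplectic foliated fillings over hyperbolic leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the foliated sphere cotangent bundle of a foliation by
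hyperbolic surfaces never has a unique filling. If $\F$ is such a
foliation of a closed three-manifold $X$, then for every finitely
presented group $G$ there is a strong symplectic foliated filling of
$\bS(T^*\F)$ with fundamental group $\pi_1(X)\times G$. When $\F$ has no
invariant transverse measure, the filling is exact. Thus the homological
uniqueness of exact fillings, which holds over closed surfaces, fails
over foliations. We also show that for every closed contact
three-manifold $Y$, the product foliation $\bS^1\times Y$ has an exact
concave filling. Consequently, over the product of a circle and a surface
of genus at least two, there are infinitely many exact fillings with no
compact leaf.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\F$ be a foliation of a closed three-manifold $X$. The unit
covectors on its leaves form a contact foliation $\bS(T^*\F)$, which is
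filled by the fo\-li\-ated disk cotangent bundle $\bD(T^*\F)$. Presas and
Venugopalan \cite{PV} proved that for the Reeb foliation of $\bS^3$ there
is no other strong symplectic foliated filling, up to blow-up and
deformation. Their proof starts from the torus leaf. Here we treat the
foliations all of whose leaves are hyperbolic, a class that contains
every taut foliation of a hyperbolic three-manifold. We show that
uniqueness fails for each of them, and that any finitely presented group
is a direct factor in the fundamental group of some filling.

If $\F$ has no invariant transverse measure, our fillings are exact. This
has no counterpart over a closed surface, and the difference comes from
Stokes' theorem. An exact symplectic four-manifold contains no closed
symplectic surface. An exact symplectic foliation, however, may contain a
closed three-manifold that meets the leaves in non-compact symplectic
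surfaces. We replace the normal disks of such a three-manifold by the
fibers of a Lefschetz fibration of high genus, and show that exactness
survives.

The same surgery, performed in a closed five-manifold, produces exact
concave fillings, which Stokes' theorem also forbids in the unfoliated
setting. With these we obtain exotic exact fillings even when $\F$ is the
product foliation by closed surfaces.

\subsection{Motivating the problem}
Minimal fillings of the unit cotangent bundle are unique up to
deformation for the two-sphere \cite{Hind} and the two-torus
\cite{Wendl}. For a closed oriented surface $\Sigma$ of higher genus,
McDuff \cite{McDuff} found a connected Liouville domain with two boundary
components, one of which is $\bS(T^*\Sigma)$. Capping off the other one
\cite{EH} gives many strong fillings, none of them exact. Exactness
restores rigidity. By Li--Mak--Yasui \cite{LMY} and Sivek--Van
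Horn-Morris \cite{SV}, every exact filling of $\bS(T^*\Sigma)$ has the
homology of the disk cotangent bundle, and it is expected to be
diffeomorphic to it.

Presas and Venugopalan raise the problem of classifying the fillings of
contact foliations, and their results parallel the unfoliated ones.
Besides the theorem on the Reeb foliation, they prove that a boundary
leaf which is a standard $\bS^3$, $L(p,1)$ or $\bT^3$ bounds a compact
leaf in any filling. This leaves two natural questions for leaves of
higher genus. Does exactness again restore rigidity? Does a compact leaf
still bound a compact leaf? We answer both in the negative.

\subsection{Statement of results}
All foliations are smooth, co-oriented and of codimension one, and $X$ is
closed, connected and oriented. A leaf is {\em hyperbolic} if its
universal cover is conformally a disk. As in \cite{PV}, a symplectic
foliation is {\em strong} if its two-form is closed on the whole
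manifold. A filling is {\em exact} if the Liouville form near its
boundary extends to a global primitive of the two-form.

\begin{theorem}\label{thm:main}
Let $\F$ be a foliation of the three-manifold $X$, and let $G$ be a
finitely presented group.
\begin{enumerate}
\item\label{part:strong} If all leaves of $\F$ are hyperbolic, then
$\bS(T^*\F)$ has a strong symplectic foliated filling with fundamental
group $\pi_1(X)\times G$.
\item\label{part:exact} If $\F$ has no invariant transverse measure, then
$\bS(T^*\F)$ has an exact foliated filling with fundamental group
$\pi_1(X)\times G$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:hyp}. Foliated
blow-ups and deformations preserve the fundamental group. Taking
$G=\Z^n$, we obtain the following.

\begin{corollary}\label{cor:main}
Let $\F$ be a taut foliation of $X$. If $X$ is hyperbolic, then
$\bS(T^*\F)$ has infinitely many strong symplectic foliated fillings up
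to blow-up and deformation. If $X$ is a rational homology sphere, then
$\bS(T^*\F)$ has exact foliated fillings with every first Betti number.
\end{corollary}

An {\em exact cap} is defined in the same way as an exact filling, except
that its Liouville vector field points inwards along the boundary.

\begin{theorem}\label{thm:cap}
For every closed connected contact three-manifold $Y$, the product
contact foliation $\bS^1\times Y$ has a connected exact foliated cap $C$.
Given a finitely presented group $G$, one can choose $C$ so that there is
a surjection $\pi_1(C)\to G$ which is trivial on the boundary.
\end{theorem}

For comparison, Bertelson and Meigniez \cite{BM} construct leafwise
Liouville forms on foliated cobordisms, but their method requires every
leaf to meet a convex boundary component. Theorem \ref{thm:cap} is proved
in Section \ref{subsec:cap}. In Section \ref{subsec:noncpt} we deduce
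that the compact leaf theorem of \cite{PV} does not extend to higher
genus, even for exact fillings.

\begin{theorem}\label{thm:product}
Let $\F$ be the product foliation of $\bS^1\times\Sigma$, where $\Sigma$
is a closed oriented surface of genus at least two. For every finitely
presented group $G$, there is a connected exact foliated filling of
$\bS(T^*\F)$ that has no compact leaf, and whose fundamental group
surjects onto $G$.
\end{theorem}

We do not classify the fillings, and we do not settle the uniqueness of
exact fillings of $\bS(T^*\Sigma)$ in the unfoliated setting. Among
foliations that do have an invariant measure, we obtain exotic exact
fillings only for products.

Our surgery is a symplectic sum in the sense of Gompf \cite{Gompf}. Sums
of this kind were used by Ibort and Mart\'inez Torres \cite{IMT1} to
prescribe the fundamental group of a closed Poisson manifold. Lefschetz
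fibrations over a foliated base appear in \cite{PV} and in Venugopalan
\cite{Ven}, and Lefschetz fibrations with a prescribed fundamental group
in \cite{ABKP}. The proof of Theorem \ref{thm:cap} begins in the same way
as the construction of ordinary caps from open books \cite{AO,Etnyre}.
What we add is that, in the absence of an invariant measure, these
constructions can be made exact, and the usual constraint on the normal
bundle disappears.

\section{Background}

This section fixes terminology, and collects the facts we need about
foliated three-manifolds and their embeddings in symplectic foliations.

\subsection{Exact fillings and caps}
A {\em strong symplectic foliation} $(W,\F,\om)$ is a foliated manifold
with a closed two-form $\om$ that is non-degenerate on the leaves. It is
{\em exact} if a primitive $\lam$ of $\om$ is given. The {\em Liouville
vector field} is then the vector field tangent to $\F$ that is dual to
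$\lam$ on each leaf.

Suppose $W$ is compact and $\F$ is transverse to $\partial W$. If the
Liouville vector field points outwards along $\partial W$, then $\lam$
restricts to a contact form on the leaves of $\partial W$, and $W$ is an
{\em exact filling} of this contact foliation. If it points inwards, $W$
is an {\em exact cap}. For a strong symplectic foliated filling, the
primitive is required only near the boundary, and only along the leaves.
An exact filling has no symplectic spheres, so it is minimal.

A one-form defined along the leaves always extends to a one-form on $W$.
Hence, to construct an exact symplectic foliation it suffices to give
$\lam$ on the leaves. In particular, a convex and a concave boundary
component with the same leafwise contact form can be glued, using the
collars given by the Liouville flow.

We denote by $\lam_{can}$ an extension to $T^*\F$ of the tautological
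form $\sum p_i\,dq_i$ of the leaves. It makes $\bD(T^*\F)$ an exact
filling of $\bS(T^*\F)$.

\subsection{Positive two-forms and positive links}
Let $(N,\F)$ be a closed connected oriented foliated three-manifold. A
two-form on $N$ is {\em positive} if it restricts to a positive area form
on the leaves. A {\em positive link} is a non-empty oriented link that is
positively transverse to $\F$. We use the following two facts.

\begin{enumerate}
\item[(S)] There is an exact positive two-form if and only if $\F$ has no
invariant transverse measure. If $\F$ is taut, there is a closed positive
two-form. Both statements are due to Sullivan \cite{Sullivan}.
\item[(C)] If all leaves are hyperbolic, there is a closed positive
two-form representing $-e(\F)$, where $e(\F)$ is the Euler class of
$T\F$.
\end{enumerate}

To see (C), recall that Candel \cite{Candel} provides a leafwise metric
of curvature $-1$, which is continuous on $N$ together with its leafwise
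derivatives. A close smooth approximation has curvature $K<0$. Extend its
leafwise Levi-Civita connection to a metric connection on the bundle
$T\F\to N$. The Euler form of this connection is closed, and restricts to
$\frac{1}{2\pi}K\,dA$ on the leaves.

By (S), a taut foliation of a rational homology sphere has no invariant
measure. A taut foliation of a hyperbolic three-manifold has hyperbolic
leaves, see \cite[Chapter 7]{Calegari}. So Corollary \ref{cor:main} does
follow from Theorem \ref{thm:main}.

The next result is proved using the asymptotic cycles of Schwartzman
\cite{Schwartzman} and Sullivan \cite{Sullivan}.

\begin{lemma}\label{lem:links}
{\rm(Classes of positive links)} Let $\sig$ be a closed positive two-form
on $(N,\F)$.
\begin{enumerate}
\item\label{part:l1} If $\sig$ is exact, every class in $H^2(N,\Z)$ is
Poincar\'e dual to a positive link.
\item\label{part:l2} If $\sig$ represents $e\in H^2(N,\Z)$, then $ke$ is
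Poincar\'e dual to a positive link for some $k\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal S\subset H_1(N,\Z)$ be the set of classes of positive
links. Positively transverse loops can be perturbed to be embedded and
disjoint, so $\mathcal S$ is closed under addition. Let
$\mathcal C\subset H_1(N,\R)$ be the convex cone it generates.

Choose a volume form $\mu$, and define a vector field $v$ by
$\iota_v\mu=\sig$. It is positively transverse to $\F$ and preserves
$\mu$. For almost every $x$, the orbit of $x$ is recurrent, and for each
closed one-form $\alpha$ the time average of $\alpha(v)$ along the orbit
exists. These averages define a class $h_x\in H_1(N,\R)$. A long orbit
segment that returns near $x$, stopped slightly early, can be closed up
within a foliated chart to a positively transverse loop. Hence
$\mathcal S$ is non-empty and $h_x\in\overline{\mathcal C}$. By the
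ergodic theorem,
\[\int_N\langle\alpha,h_x\rangle\,\mu=\int_N\alpha(v)\,\mu
=\int_N\alpha\wedge\sig,\]
so $\PD[\sig]\in\overline{\mathcal C}$. The same holds for all closed
forms near $\sig$. Therefore $\PD[\sig]$ lies in the interior of
$\overline{\mathcal C}$, which by convexity is the interior of
$\mathcal C$.

An integral class whose real image lies in $\mathcal C$ is, modulo
torsion, a non-negative combination of linearly independent elements of
$\mathcal S$. The coefficients are rational, so a positive multiple of
the class lies in $\mathcal S\cup\{0\}$. This proves \eqref{part:l2} when
$[\sig]\neq0$. When $[\sig]=0$, it follows from \eqref{part:l1}.

Now let $\sig$ be exact. Then $0$ is an interior point of $\mathcal C$,
so $\mathcal C=H_1(N,\R)$. For $c\in\mathcal S$ there is $k\geq1$ with
$-kc\in\mathcal S\cup\{0\}$, and so
$-c=(2k-1)c+2(-kc)$ lies in $\mathcal S$. Thus $\mathcal S$ is a
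subgroup, and it remains to show that it generates $H_1(N,\Z)$.

Any two points of $N$ are joined by a positively transverse path. Indeed,
the set $A$ of end-points of such paths from a given point is an open
union of leaves, and it is forward invariant under the flow of $v$. If
$A$ had a boundary point, then the points just below its plaque would lie
outside $A$, and those just above would lie in $A$. The former would flow
into $A$ and never return, which contradicts recurrence. So $A=N$.

Any loop $\ell$ is homotopic to a concatenation of positively transverse
paths $a_i$ and reversed positively transverse paths $b_i^{-1}$. Choose a
positively transverse path $b_i'$ from the end of $b_i$ to its start. Let
$\ell'$ be the loop obtained by replacing each $b_i^{-1}$ with $b_i'$.
Then $[\ell]=[\ell']-\sum_i[b_ib_i']$ is a difference of elements of
$\mathcal S$.
\end{proof}

\subsection{Divisors}
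A {\em divisor} in a five-dimensional strong symplectic foliation
$(W,\F,\om)$ is a closed connected three-manifold $N$ in the interior of
$W$, which is transverse to $\F$ and meets the leaves in symplectic
surfaces. We orient these surfaces by $\om$. The induced foliation $\F_N$
then has the closed positive two-form $\sig:=\om|_N$.

The symplectic complement of $T\F_N$ in $T\F$ is a Hermitian line bundle
$\pi:\nu\to N$, which we foliate by the pullback of $\F_N$. Let
$\rho(v):=\frac12|v|^2$. Let $\psi$ be a connection form on the unit
circle bundle $\bS(\nu)$, normalized to be $d\theta$ on the fibers and
extended radially. Then $\rho\psi$ is a smooth one-form on $\nu$.

\begin{lemma}\label{lem:nbhd}
{\rm(Neighborhood of a divisor)} For any choice of $\psi$, there is a
foliated identification of a neighborhood of $N$ with a neighborhood of
the zero section of $\nu$ for which the following holds. After a change
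of $\om$ that is supported in this neighborhood and does not alter $\om$
on the leaves, we have near $N$
\[\om=\om_0:=\pi^*\sig+d(\rho\psi).\]
In the exact case the change is induced by a change of $\lam$, supported
in the same neighborhood, after which
$\lam=\lam_0:=\pi^*(\lam|_N)+\rho\psi$ near $N$.
\end{lemma}

\begin{proof}
The leafwise exponential map gives a foliated identification under which
$\om$ and $\om_0$ agree on $T\F$ along $N$. Both forms pull back to
$\sig$ on $N$. Let $I$ be the homotopy operator of the radial contraction
of $\nu$. Apply Moser's argument on the leaves with the primitive
$I(\om-\om_0)$. It corrects the identification by an isotopy that fixes
$N$, after which $\om=\om_0$ on the leaves near $N$.

The radial contraction preserves each leaf. So for the corrected
identification, $\zeta:=I(\om-\om_0)$ vanishes on the leaves, and
$d\zeta=\om-\om_0$. Replace $\om$ by $\om-d(\chi\zeta)$, where $\chi$ is
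a cut-off function equal to $1$ near $N$. In the exact case
$\lam-\lam_0=\zeta+dh$ with $h:=I(\lam-\lam_0)$, and we replace $\lam$ by
$\lam-\chi\zeta-d(\chi h)$.
\end{proof}

\section{Model fibrations}

In this section we construct Lefschetz fibrations over a foliated
three-manifold $N$ whose boundary is a prescribed circle bundle. We then
show that they can take the place of a tubular neighborhood of a divisor.

\subsection{Blocks}
Let $P$ be a compact connected oriented surface of positive genus with
connected boundary. We write $\tau_c$ for the right-handed Dehn twist
about a curve $c\subset P$, and $\tau_\partial$ for the twist about a
curve parallel to the boundary. A Lefschetz fibration $U\to\bD^2$ with
fiber $P$ has a horizontal boundary $\bD^2\times\partial P$, and a
vertical boundary which lies over $\partial\bD^2$. Its critical points
are positively oriented, and lie in distinct interior fibers.

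\begin{definition}
A {\em block} is a Lefschetz fibration $U\to\bD^2$ with fiber $P$, such
that the vanishing cycles are non-separating, the monodromy is
$\tau_\partial$, and $\partial P$ is contractible in $U$.
\end{definition}

\begin{proposition}\label{prop:blocks}
{\rm(Existence of blocks)} Every $P$ is the fiber of a block, and every
finitely presented group is the fundamental group of a block.
\end{proposition}

\begin{proof}
If $P$ has genus $h$, it is a neighborhood of a chain of non-separating
curves $c_1,\dots,c_{2h}$. The chain relation \cite[Section 4.4]{FM}
reads
\begin{equation}\label{eq:chain}
(\tau_{c_1}\cdots\tau_{c_{2h}})^{4h+2}=\tau_\partial.
\end{equation}
The corresponding Lefschetz fibration is simply connected, so it is a
block.

Given $G$, there is a closed symplectic four-manifold with fundamental
group $G$ by Gompf \cite{Gompf}, and we may assume that its symplectic
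class is integral. By Donaldson \cite{Donaldson} it has Lefschetz pencils
of arbitrarily high degree, and by Smith \cite[Section 3]{Smith} these
can be chosen with all fibers irreducible. Blow up the base points of
such a pencil. The result is a Lefschetz fibration $Q\to\bS^2$ of
positive genus, with $\pi_1(Q)=G$, with non-separating vanishing cycles,
and with two disjoint sections $S_1$, $S_2$ of self-intersection $-1$.

Let $U$ be the complement of a neighborhood of $S_1$ and of a regular
fiber $F$. Its monodromy is $\tau_\partial$ because $S_1\cdot S_1=-1$.
The meridian of $F$ bounds the disk $S_2\cap U$. A push-off of $S_1$
meets each of $S_1$ and $F$ once, and so gives an annulus in $U$ between
their meridians. Hence the meridian $\partial P$ of $S_1$ is contractible
in $U$ as well, and $\pi_1(U)=\pi_1(Q)=G$.
\end{proof}

\subsection{Inserting blocks along a link}
Let $\Gamma$ be a positive link in $(N,\F_N)$. It has a tubular
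neighborhood $\Gamma\times\bD^2$ whose disks lie in leaves and are
positively oriented. Let $N^\circ$ be the closure of the complement of
this neighborhood.

Let $U$ be a block with fiber $P$ and fundamental group $G$. The twist
$\tau_\partial$ is isotopic to the identity through maps that rotate
$\partial P$ once. This identifies the vertical boundary of $U$ with
$\partial\bD^2\times P$. We define
\begin{equation}\label{eq:E}
E:=(N^\circ\times P)\cup(\Gamma\times U),
\end{equation}
where the two pieces are glued along $\Gamma\times\partial\bD^2\times P$.
The projection $\pi:E\to N$ is transverse to $\F_N$, even along its
circles of critical points. We give $E$ the pullback foliation. On
$\partial P$ the gluing maps are rotations, so $\partial E\to N$ is a
principal circle bundle. We orient its fibers as the boundary of $P$.

\begin{lemma}\label{lem:top}
{\rm(Topology of the model)}
\begin{enumerate}
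\item\label{part:t1} The Euler class of $\partial E\to N$ is Poincar\'e
dual to $\Gamma$.
\item\label{part:t2} We have $\pi_1(E)=\pi_1(N)\times G$. The map
$\pi_1(\partial E)\to\pi_1(E)$ is $\pi_*$ in the first factor, and is
trivial in the second.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $\partial E$ is trivialized over $N^\circ$. So its Euler class
is $n\PD[\Gamma]$, where $n$ is the relative Euler number over a meridian
disk of $\Gamma$. To find $n$, consider $(\bD^2\times P)\cup U$, which
fibers over $\bS^2$. Since the monodromy of $U$ is $\tau_\partial$, this
manifold is the complement of a section of self-intersection $-1$ in a
closed Lefschetz fibration. The normal circles of the section are
oriented oppositely to $\partial P$. Hence $n=1$.

The inclusion $P\subset U$ is surjective on fundamental groups. The
horizontal boundary of $U$ is a solid torus with core $\partial P$, so
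all its loops are contractible in $U$. This applies to
$\partial\bD^2\times\{p\}$ for $p\in\partial P$. By van Kampen's theorem,
$\pi_1(E)$ is therefore the quotient of $\pi_1(N^\circ)\times\pi_1(P)$ by
the meridians of $\Gamma$ and the vanishing cycles. As $\Gamma$ is
non-empty, this quotient is $\pi_1(N)\times G$. The last claim holds
because $\pi_1(\partial E)$ is generated by loops in
$N^\circ\times\partial P$.
\end{proof}

\subsection{Symplectic forms on the model}
Fix a connection form $\psi$ on $\partial E$, and a fiber-preserving
collar of $\partial E$ with coordinate $r\in(1-\delta,1]$. Near each
critical point of $U$, fix complex coordinates in which the projection is
$z_1^2+z_2^2$. Let $\lam_{st}$ be the standard Liouville form of $\C^2$
in these coordinates. We pull it back to a neighborhood of the critical
circles in $\Gamma\times U$.

The following is an exact version of the construction of Thurston and
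Gompf \cite[Theorem 10.2.18]{GS}.

\begin{proposition}\label{prop:form}
{\rm(Forms on the model)} There is a one-form $\eta$ on $E$ such that
\begin{enumerate}
\item\label{part:f1} $d\eta$ is positive on the fibers, away from the
critical points,
\item\label{part:f2} $\eta=\lam_{st}$ near the critical circles, and
$\eta=r\psi$ near $\partial E$.
\end{enumerate}
For any such $\eta$ and any closed positive two-form $\sig$ on $N$, the
form $\pi^*\sig+\eps\,d\eta$ is a strong symplectic form on $E$ for all
small $\eps>0$.
\end{proposition}

\begin{proof}
Let $b\in N$. From the fiber $E_b$ remove a thin collar and, if $E_b$ is
singular, a small neighborhood of the node. The remaining compact surface
$R$ is connected, since the vanishing cycles are non-separating. The
forms in \eqref{part:f2} have positive differential near $\partial R$.
Their integral over $\partial R$ is positive if the neighborhood of the
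node is small. So their differential extends to an area form on $R$ whose
total area equals this integral. Since $R$ is connected, that area form
has a primitive extending the given forms.

Extend this primitive to a one-form $\eta_b$ near $E_b$ that satisfies
\eqref{part:f2}. Near a critical point the fibers are complex curves, so
\eqref{part:f1} holds there. Elsewhere \eqref{part:f1} is an open
condition. Hence $\eta_b$ satisfies both conditions over a neighborhood
$O_b$ of $b$. If $b$ is a regular value, we take $O_b$ to contain no
critical values. Choose a finite partition of unity $\chi_b$ subordinate
to these neighborhoods, and put
\[\eta:=\sum_b(\chi_b\circ\pi)\,\eta_b.\]
The functions $\chi_b\circ\pi$ are constant on fibers, so $\eta$
satisfies both conditions.

On the leaves of $E$ we have
\[(\pi^*\sig+\eps\,d\eta)^2
=\eps\,\bigl(2\pi^*\sig\wedge d\eta+\eps\,(d\eta)^2\bigr).\]
The form $\pi^*\sig\wedge d\eta$ vanishes at the critical points and is
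positive elsewhere. The form $(d\eta)^2$ is positive near the critical
points. As $E$ is compact, the sum is positive for small $\eps$.
\end{proof}

\begin{remark}\label{rem:product}
{\rm(Product regions)} Suppose $T=\bS^1\times\bD^2\subset N$ is a solid
torus with the product foliation. Suppose that over a neighborhood of
$T$, the fibration, the collar, the complex coordinates and $\psi$ are
pulled back from one disk. Then $\eta$ can be chosen to be such a
pullback too. Indeed, the proof above gives a suitable form over a
slightly larger disk. We patch its pullback to any global choice of
$\eta$, using a cut-off function on $N$.
\end{remark}

\subsection{Surgery along a divisor}

\begin{proposition}\label{prop:surgery}
{\rm(Replacing the normal disks)} Let $N$ be a divisor in a compact
connected strong symplectic foliation $(W,\F,\om)$. Suppose the Euler
class of its normal bundle $\nu$ is Poincar\'e dual to a positive link
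$\Gamma$. Let $U$ be a block with fundamental group $G$, and let $W'$ be
obtained by replacing a thin tubular neighborhood of $N$ with the model
$E$ of \eqref{eq:E}.
\begin{enumerate}
\item\label{part:s1} The manifold $W'$ has a strong symplectic foliation,
which agrees with the given one outside an arbitrarily small neighborhood
of $N$.
\item\label{part:s2} If $\om=d\lam$, the new form has a primitive that
agrees with $\lam$ outside this neighborhood.
\item\label{part:s3} If $\pi_1(N)\to\pi_1(W)$ is surjective, then
$\pi_1(W')=\pi_1(W)\times G$.
\end{enumerate}
In the exact case, a link $\Gamma$ as above always exists.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:top} \eqref{part:t1}, the circle bundles $\partial E$
and $\bS(\nu)$ are isomorphic. Identify them, choose a connection form
$\psi$, and apply Lemma \ref{lem:nbhd} and Proposition \ref{prop:form}.
For small $\eps$, remove the tube $\{\rho<\eps\}$ from $W$ and glue in
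$E$, matching the collars by $\rho=\eps r$. Along the gluing region both
foliations are pulled back from $N$, and
\[\eps\eta=\eps r\psi=\rho\psi.\]
So $\om$ extends over $E$ as $\pi^*\sig+\eps\,d\eta$. In the exact case
$\lam$ extends as
\begin{equation}\label{eq:prim}
\pi^*(\lam|_N)+\eps\eta.
\end{equation}
This proves \eqref{part:s1} and \eqref{part:s2}.

By Lemma \ref{lem:top} \eqref{part:t2}, the map
$\pi_1(\partial E)\to\pi_1(E)$ factors through $\pi_1(N)$, which is the
fundamental group of the removed tube. So van Kampen's theorem presents
$\pi_1(W')$ as the pushout of
\[\pi_1(W)\longleftarrow\pi_1(N)\longrightarrow\pi_1(N)\times G.\]
This is the quotient of $\pi_1(W)*G$ in which $G$ commutes with the image
of $\pi_1(N)$, and \eqref{part:s3} follows.

In the exact case $\sig=d(\lam|_N)$ is exact, so $\Gamma$ exists by Lemma
\ref{lem:links} \eqref{part:l1}.
\end{proof}

\section{Fillings in the hyperbolic case}\label{sec:hyp}

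We now prove Theorem \ref{thm:main} by finding suitable divisors in the
foliated disk cotangent bundle. Throughout the section, $U$ is a block
with fundamental group $G$, as given by Proposition \ref{prop:blocks}.

\subsection{Foliations with no invariant measure}

\begin{proof}[Proof of Theorem \ref{thm:main} \eqref{part:exact}]
By (S), there is a one-form $\beta$ on $X$ such that $d\beta$ is
positive. After scaling $\beta$, the graph $N$ of $\beta|_{\F}$ lies in
the interior of $\bD(T^*\F)$. It is transverse to the foliation, and
$\lam_{can}$ restricts to $\beta$ on its leaves. So $N$ is a divisor in
an exact filling, and its inclusion is a homotopy equivalence.
Proposition \ref{prop:surgery} gives an exact symplectic foliation with
fundamental group $\pi_1(X)\times G$. Its primitive is $\lam_{can}$ near
the boundary, so it is an exact filling of $\bS(T^*\F)$.
\end{proof}

\begin{remark}
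{\rm(Fiberwise covers)} The same divisor shows that every $k$-fold
fiberwise cover of $\bS(T^*\F)$ has an exact filling, if $\F$ has no
invariant measure. The cover extends over the complement of $N$. Near $N$
the primitive pulls back to $\pi^*(\lam_{can}|_N)+k\rho\psi'$, where
$\psi'$ is a connection form on a $k$-th root of $\nu$. This is the model
of Lemma \ref{lem:nbhd} for that root, with $k\rho$ in place of $\rho$,
so it extends over the zero section. The corresponding question over a
closed hyperbolic surface was raised by Bowden \cite{Bowden}.
\end{remark}

\subsection{Arbitrary foliations with hyperbolic leaves}
In general we first perturb the symplectic form so that the zero section
is a divisor. Lemma \ref{lem:links} then represents only a multiple of
its normal Euler class by a positive link. We therefore pass to a
multisection.

\begin{proof}[Proof of Theorem \ref{thm:main} \eqref{part:strong}]
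By (C), there is a closed positive two-form $\sig$ on $X$ that represents
$-e(\F)$.

\medskip
\noindent{\sc Step 1}: {\em The zero section becomes a divisor after a
perturbation.}

The pullback of $\sig$ to the complement of the zero section of $T^*\F$
is exact, because the Euler class vanishes there. Write it as $d\alpha$.
Let $\chi$ be a function on $\bD(T^*\F)$ that is $0$ near the zero
section and $1$ near the boundary. For small $\kappa>0$,
\[\om:=d\lam_{can}+\kappa\,\bigl(\pi^*\sig-d(\chi\alpha)\bigr)\]
is a strong symplectic form. It equals $d\lam_{can}$ near the boundary,
and restricts to $\kappa\sig$ on the zero section $X$. So $X$ is a
divisor. In oriented coordinates on a leaf,
\[(d\lam_{can})^2=-2\,dq_1\wedge dq_2\wedge dp_1\wedge dp_2.\]
Hence the normal bundle $\nu$ is $T^*\F$ with the reversed orientation,
and its Euler class is $-e(\F)$. By Lemma \ref{lem:nbhd}, we may assume
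that near $X$ the form is $\kappa\pi^*\sig+d(\rho\psi)$.

\medskip
\noindent{\sc Step 2}: {\em A nearby multisection is a divisor.}

By Lemma \ref{lem:links} \eqref{part:l2}, for some $k\geq2$ the bundle
$\nu^{\otimes k}$ has a transverse section $s$ whose oriented zero set is
a positive link $\Gamma$. For $\delta>0$, put
\[N_\delta:=\{v\in\nu: v^{\otimes k}=\delta^k s(\pi(v))\}.\]
Near a component of $\Gamma$, trivialize $\nu$, and choose a
circle-valued transverse coordinate $t$ that is constant on plaques. Then
$z:=s$ is a positively oriented complex coordinate on the plaques, and
$N_1$ is given by $z=v^k$. So $N_1$ is a smooth three-manifold, with
coordinates $(t,v)$ near the preimage $\tilde\Gamma$ of $\Gamma$. It is
transverse to the foliation, and $N_1\to X$ is a covering branched along
$\Gamma$. Orient the leaves of $N_1$ so that this map preserves
orientation.

Multiplication by $\delta$ maps $N_1$ to $N_\delta$, and pulls the
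symplectic form back to
\[\kappa\pi^*\sig+\delta^2 d(\rho\psi).\]
On the leaves of $N_1$, the first term vanishes along $\tilde\Gamma$ and
is positive elsewhere. The second term is positive near $\tilde\Gamma$,
because along $\tilde\Gamma$ the leaves are tangent to the fibers of
$\nu$. So for small $\delta$ the leaves of $N:=N_\delta$ are symplectic.

A point of $\Gamma$ has a single preimage in $N$. Lifting paths that end
at this point shows that $N$ is connected, and that
$\pi_1(N)\to\pi_1(X)$ is surjective.

\medskip
\noindent{\sc Step 3}: {\em The surgery applies to $N$.}

The divisor $N$ is the transverse zero set of a section of
$\pi^*\nu^{\otimes k}$, so this is its normal bundle. The orientations
agree, since the section is holomorphic on the fibers of $\nu$. The
tautological section $v$ of $\pi^*\nu|_N$ vanishes transversely, and its
oriented zero set is the positive link $\tilde\Gamma$. So the normal
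Euler class of $N$ is dual to $k$ parallel copies of $\tilde\Gamma$.
Proposition \ref{prop:surgery} now gives a strong symplectic foliated
filling with fundamental group $\pi_1(X)\times G$.
\end{proof}

\section{Fillings in the product case}

A divisor in an exact symplectic foliation has no closed leaf, so the
standard filling over a product foliation has no divisors. We instead
perform the surgery in a closed five-manifold, and cut a cap out of the
result.

\subsection{A closed exact symplectic foliation}
We use one of the solvmanifolds that Massot, Niederkr\"uger and Wendl
\cite{MNW} associate to number fields. Let $\mathcal O$ be the ring of
integers of a totally real cubic field, with real embeddings
$a\mapsto a_j$ for $j=0,1,2$. Let $A$ be its group of totally positive
units, and let $\bH$ be the upper half-plane. The group
$\mathcal O\rtimes A$ acts on $\R\times\bH\times\bH$ by
\[(a,u)\cdot(x_0,z_1,z_2):=(u_0x_0+a_0,\ u_1z_1+a_1,\ u_2z_2+a_2).\]
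Write $z_j=x_j+iy_j$. The group $\mathcal O$ acts on the coordinates
$(x_0,x_1,x_2)$ as a lattice of translations. By Dirichlet's unit
theorem, $A$ acts on $(\log y_1,\log y_2)$ as a lattice of translations.
So the quotient $Z$ is a $\bT^3$-bundle over $\bT^2$. The co-oriented
foliation $dx_0=0$ and the form
\[\lam:=\frac{dx_1}{y_1}+\frac{dx_2}{y_2}\]
are invariant. Since $d\lam$ is the sum of the two hyperbolic area forms,
$(Z,\lam)$ is a closed exact symplectic foliation.

\begin{lemma}\label{lem:two}
{\rm(Divisors in the solvmanifold)} The manifold $Z$ contains two
disjoint divisors $N$ and $N'$ with trivial normal bundles.
\end{lemma}

\begin{proof}
We use the foliated version of Donaldson's theorem, due to Ibort and
Mart\'inez Torres \cite[Corollary 1.2]{IMT2}; see also
\cite[Proposition 1]{MPP}. It applies to a closed connected strong
symplectic foliation of dimension five, with a Hermitian line bundle $L$
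of curvature $-2\pi i\om$. It states that for large $k$, the bundle
$L^{\otimes k}$ has a transverse section whose zero set is a divisor; in
particular, the zero set is non-empty and connected. On $Z$ we take $L$
to be the trivial bundle with connection $d-2\pi i\lam$. The resulting
divisor $N$ has trivial normal bundle. Let $N'$ be a $C^1$-small disjoint
push-off of $N$.
\end{proof}

\subsection{Exact caps}\label{subsec:cap}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
By Giroux \cite{Giroux}, the contact structure on $Y$ is supported by an
open book $(P,\phi)$. After stabilizing, we may assume that $P$ has
positive genus and connected boundary.

\medskip
\noindent{\sc Step 1}: {\em For some $m\geq1$, there is a Liouville
cobordism $K$ from $Y$ to the contact manifold $Y_+$ supported by
$(P,\tau_\partial^m)$.}

This step is the same as in \cite{AO,Etnyre}. The mapping class group of
$P$ is generated by twists about non-separating curves. These twists are
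all conjugate, and $\tau_\partial$ is central. By \eqref{eq:chain},
$\tau_\partial\tau_c^{-1}$ is then a product of right-handed
non-separating twists for every non-separating curve $c$. So the same is
true of $\phi^{-1}\tau_\partial^m$ for large $m$. Attaching Weinstein
handles along Legendrian realizations of these curves gives $K$.

\medskip
\noindent{\sc Step 2}: {\em The contact foliation $\bS^1\times Y_+$
bounds a convex domain in a closed exact symplectic foliation.}

Let $N,N'\subset Z$ be as in Lemma \ref{lem:two}. By Lemma
\ref{lem:links} \eqref{part:l1}, there are a positive knot
$\gamma\subset N$, and a disjoint positive link $\Gamma_1$ in the class
$-m[\gamma]$. We apply Darboux's theorem with parameters along $\gamma$.
It gives a solid torus $T=\bS^1\times\bD^2$ around $\gamma$ with the
product foliation, which misses $\Gamma_1$, and near which
$d\lam=d\beta_0$ on the leaves of $N$. Here
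\[\beta_0:=c\,|z|^2\,d\varphi,\qquad z=|z|e^{i\varphi}\in\bD^2,\]
and $c>0$ is a constant. On these leaves $\lam-\beta_0$ is closed. So
after subtracting an exact form from $\lam$, we may assume that
$\lam=\beta_0$ on the leaves of $N$ near $T$.

Let $\Gamma_0\subset T$ be the product of $\bS^1$ with $m$ interior
points of $\bD^2$. The positive link $\Gamma:=\Gamma_0\cup\Gamma_1$ is
null-homologous, so it is dual to the normal Euler class of $N$. Apply
Proposition \ref{prop:surgery} to $N$, with this link and a block with
fiber $P$. Apply it also to $N'$, with a block whose fundamental group is
$G$. We obtain a closed connected exact symplectic foliation $(Z',\lam)$,
which contains two disjoint models $E$ and $E'$.

We use product neighborhoods for the components of $\Gamma_0$. The part
of $E$ over $T$ is then $\bS^1\times U_m$, where $U_m\to\bD^2$ is a
Lefschetz fibration with fiber $P$ and monodromy $\tau_\partial^m$.
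Choose $\psi$ to be $d\theta$ near $T$, in a trivialization of the
horizontal boundary of $U_m$. Choose $\eta$ as in Remark
\ref{rem:product}. By \eqref{eq:prim}, the primitive on each slice
$\{t\}\times U_m$ is the same form $\beta_0+\eps\eta$.

On the vertical boundary of $U_m$ we have
\[\lam\wedge d\lam=\eps c\,d\varphi\wedge d\eta+\eps^2\eta\wedge d\eta,\]
which is positive for small $\eps$. Also, $d\lam$ is positive on the
fibers there. Near the horizontal boundary,
\[\lam=c\,|z|^2\,d\varphi+\eps r\,d\theta.\]
In this region, cut $U_m$ along a hypersurface $r=f(|z|^2)$, where $f<1$
and $f'<0$, and where the hypersurface merges smoothly into the vertical
boundary at $|z|=1$. The Liouville vector field
$\frac12|z|\partial_{|z|}+r\partial_r$ points outwards along this
hypersurface. The Reeb vector field is a combination of $\partial_\theta$
and $\partial_\varphi$ with positive coefficients.

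We have thus obtained a Liouville domain $V_+\subset U_m$. Its boundary
is supported by the open book $\varphi$, with binding $\{z=0\}$, page $P$
and monodromy $\tau_\partial^m$. So $\partial V_+$ is contactomorphic to
$Y_+$.

\medskip
\noindent{\sc Step 3}: {\em Assembling the cap.}

The closure $C_+$ of $Z'\setminus(\bS^1\times V_+)$ is an exact cap of
$\bS^1\times Y_+$. It is connected, because $Z'$ and $\partial C_+$ are
connected. Scale down the Liouville form of $K$ and attach a piece of the
symplectization of $Y_+$, so that it induces the same contact form on
$Y_+$ as $\lam$ does. Then
\[C:=(\bS^1\times K)\cup C_+\]
is a connected exact cap of $\bS^1\times Y$.

The model $E'$ lies in the interior of $C$. By Lemma \ref{lem:top}
\eqref{part:t2}, the projection $\pi_1(E')\to G$ is trivial on the
connected boundary $\partial E'$. So it extends to a surjection
$\pi_1(C)\to G$ that is trivial on the complement of $E'$, and in
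particular on $\partial C$.
\end{proof}

\subsection{A compact leaf need not bound a compact leaf}
\label{subsec:noncpt}

\begin{proof}[Proof of Theorem \ref{thm:product}]
By McDuff \cite{McDuff}, see also Geiges \cite{Geiges}, there is a
connected Liouville domain $V$ whose boundary is the disjoint union of
$\bS(T^*\Sigma)$, with its canonical contact structure, and a second
connected contact manifold $Y$. Let $C$ be the cap of $\bS^1\times Y$
constructed above for the group $G$. Its boundary contact form is the
same on all leaves. Scale up the primitive of $C$ and insert a piece of
the symplectization of $Y$. We can then form
\[W:=(\bS^1\times V)\cup_{\bS^1\times Y}C.\]
This is a connected exact filling of
$\bS^1\times\bS(T^*\Sigma)=\bS(T^*\F)$. The surjection $\pi_1(C)\to G$ is
trivial on $\partial C$, so it extends to $\pi_1(W)$.

Every leaf of $W$ meets $C$. If a leaf $L$ were compact, then $L\cap C$
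would be a non-empty compact exact symplectic manifold whose boundary is
concave or empty. Stokes' theorem would give
\[0<\int_{L\cap C}(d\lam)^2=\int_{\partial(L\cap C)}\lam\wedge d\lam
\leq0,\]
which is impossible.
\end{proof}

\end{document}
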